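\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\vis}{\mathsf{vis}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}

\title{Mergeable Summaries of Sets Might as Well Be Distinct Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{mergeable summaries} for problems whose answer depends only on the set $S\subseteq[n]$ of \emph{distinct elements} in the input. The merge operation may be randomized, and need not be associative, commutative or idempotent. We first introduce \emph{hiding templates}, random merge trees in which every small summary loses track of almost every item. We then show that an $s$-bit mergeable summary for any such problem can be replaced, with no loss in approximation, by $r$ adaptive queries that each list at most $s\,n^{1/r}\polylog n$ elements of $S$. This holds for every constant $r$, and the exponent $1/r$ is optimal. In particular, every such summary yields an $r$-pass algorithm that supports deletions. At cost $n^{o(1)}$, multi-round merging is equivalent to adaptive group testing.

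For a monotone subadditive function of $S$, we show that every $s$-bit mergeable $D$-approximation can be replaced by a single Flajolet--Martin register, the maximum of random item weights, with approximation $O(Ds\log^4 n)$. The linear dependence on $s$ is necessary. Sliding windows escape this characterization: we give a subadditive function with a constant-factor sliding window algorithm in $O(\log^3 n)$ bits, for which every mergeable summary has $Ds=\Omega(n^{1/8}/\log^4 n)$.
\end{abstract}

\section{Introduction}
A summary is \emph{mergeable} if the summaries of two data sets can be combined, repeatedly and in any pattern, into a summary of the same size and accuracy~\cite{FMSSS,ACHPWY}. Mergeability allows a computation to be spread over many machines. It is also a basic tool in the sliding window model, where the exponential histogram~\cite{DGIM} and the composable histogram of Braverman, Grigorescu, Lang, Woodruff and Zhou~\cite{BGLWZ} combine the sketches of adjacent parts of a stream.

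The same item often occurs many times, and one wants an answer that ignores the repetitions. For counting distinct elements, the standard solution is to hash the universe to a random subset and record which of its members occur~\cite{FM,Gibbons,BJKST}. This is the sketch behind the nearly optimal sliding window algorithm of~\cite{BGLWZ}. We ask whether mergeable summaries can do anything substantially different, for any problem of this kind.

\begin{problem}[Set problem]\label{prob:set}
Each $S\subseteq[n]$ has a nonempty collection of acceptable answers. Given a sequence of items from $[n]$, possibly with repetitions, output an answer that is acceptable for its set $S$ of distinct elements.
\end{problem}

\noindent
This covers approximation, search and promise problems. Examples are distinct counting, set similarity, geometric coresets, and graph problems in which an edge may be reported more than once. We pay particular attention to the following special case, which includes coverage, matroid rank and maximum matching size.

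\begin{problem}[Subadditive estimation]\label{prob:sub}
Let $f:2^{[n]}\to\mathbb{R}$ satisfy $f(A)\le f(A\cup B)\le f(A)+f(B)$ for all $A,B$, with $f(\emptyset)=0$ and $1\le f(S)\le n^{O(1)}$ for $S\ne\emptyset$. Output a \emph{$D$-approximation}, that is, a number in $[f(S),Df(S)]$.
\end{problem}

\noindent
We give normal forms for mergeable summaries for both problems. In each case, an arbitrary summary can be replaced by one of the classical primitives for distinct elements.

\subsection{Our Contributions}
A summary is run on a binary \emph{merge tree} whose leaves hold the items. It may use shared randomness, such as hash functions, and fresh randomness at every node. We assume only that on each fixed tree its answer is acceptable with good probability; see Definition~\ref{def:summary}.

\subsubsection*{Set problems.}
A \emph{listing query of width $q$} names a set $W\subseteq[n]$. It returns $S\cap W$ if $|S\cap W|\le q$, and reports an overflow otherwise. For a random $W$, the answer is a distinct sample in the sense of Gibbons~\cite{Gibbons}. An \emph{$r$-round distinct sampler} is a randomized algorithm whose only access to $S$ is through $r$ adaptive listing queries.

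\begin{theorem}\label{thm:main}
For $1\le r\le\log n$ there is $\Lambda=(\log n)^{O(2^r)}$ with the following property. If a set problem has an $s$-bit mergeable summary with error probability $\eps$ on trees with at most $2^{\Lambda}$ leaves, then it has an $r$-round distinct sampler of width at most $s\,n^{1/r}\Lambda$ with error probability at most $\eps+1/n$.
\end{theorem}

The sampler solves the same problem, so nothing is lost in the approximation factor. For constant $r$ the trees have quasi-polynomial size. The theorem therefore also covers summaries whose size grows polylogarithmically with the number of merges.

A listing query is a sparse recovery computation. Thus merging, which has no notion of subtraction, implies an algorithm for streams with deletions.

\begin{corollary}\label{cor:turnstile}
Under the hypothesis of Theorem~\ref{thm:main} with constant $r$, the problem can be solved for the support of a vector with polynomially bounded integer entries, given as a turnstile stream, in $r$ passes and $s\,n^{1/r}\polylog n$ bits, with error probability at most $\eps+2/n$.
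\end{corollary}

Allowing several rounds of merging gives an equivalence. In a \emph{$t$-round aggregation protocol}, $t$ summaries of $s$ bits are run in turn on the same tree, and each may depend on the states that the earlier ones produced at the root. A \emph{group test} asks whether $S\cap W$ is empty.

\begin{theorem}\label{thm:multi}
Suppose a set problem has a $t$-round, $s$-bit aggregation protocol with error probability $\eps$ on all merge trees. For $1\le r\le\log n$, it has a $tr$-round distinct sampler of width $n^{1/r}(ts\log n)^{O(2^r)}$ with error probability at most $\eps+1/n$. Consequently, up to an additive $1/n$ in the error probability, a set problem has an aggregation protocol with $ts=n^{o(1)}$ if and only if it can be solved with $n^{o(1)}$ adaptive group tests.
\end{theorem}

\subsubsection*{Subadditive functions.}
The simplest sketch in the style of Flajolet and Martin~\cite{FM} gives each item a random weight and stores the largest weight seen. We call a random vector $w\in\mathbb{R}_{\ge0}^n$, with arbitrarily correlated coordinates, an \emph{$\alpha$-register} for $f$ if for every nonempty $S$,
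\[
\Pr\Big[f(S)/\alpha\le\max_{x\in S}w_x\le f(S)\Big]\ge\frac{9}{10}.
\]

\begin{theorem}\label{thm:register}
There is a constant $C_0$ with the following property. Let $f$ be as in Problem~\ref{prob:sub}. If an $s$-bit mergeable summary gives a $D$-approximation to $f$ with probability at least $2/3$ on trees with at most $2^{C_0\log^2 n}$ leaves, then $f$ has an $\alpha$-register with $\alpha=O(Ds\log^4 n)$, whose weights take $O(\log n)$ values.
\end{theorem}

Such a register is itself a mergeable summary of $O(\log\log n)$ bits. Hence $f$ has a mergeable summary of polylogarithmic size and approximation \emph{if and only if} it has a polylogarithmic register. The register can also be evaluated in $O(\log^2 n)$ bits on sliding windows of length $\poly(n)$, or in one pass over a turnstile stream (Corollary~\ref{cor:window}).

\subsubsection*{Sliding windows.}
One might hope that all sliding window algorithms for subadditive functions can be obtained from mergeable summaries. This fails even if a polynomial loss in approximation is allowed.

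\begin{theorem}\label{thm:sep}
For infinitely many $n$ there is a function $f$ as in Problem~\ref{prob:sub} with the following two properties. It has an $O(1)$-approximation on sliding windows of length $\poly(n)$ in $O(\log^3 n)$ bits, correct with probability at least $2/3$ on each window. Every mergeable summary for $f$ as in Theorem~\ref{thm:register} satisfies $Ds=\Omega(n^{1/8}/\log^4 n)$.
\end{theorem}

\paragraph{Scope.}
The simulations are non-uniform. They bound the number of queries or the memory kept between updates, and say nothing about running time. They rely on the freedom to repeat items, and so do not apply to problems that depend on frequencies. Table~\ref{tab} compares them with earlier structural results.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Hypothesis & Problems & Conclusion\\ \hline
Turnstile algorithm & Frequency vectors & Linear sketch~\cite{LNW}\\ \hline
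Distance sketch & Norms & Embedding into $\ell_p$, $p<1$~\cite{AKR}\\ \hline
Mergeable, state determined by $S$ & Random input sets & Small determining pool~\cite{CNSSS}\\ \hline
Any mergeable summary & All set problems & Distinct sampler (Theorem~\ref{thm:main})\\ \hline
Any mergeable summary & Subadditive functions & One register (Theorem~\ref{thm:register})\\ \hline
\end{tabular}
\caption{Structural results for small summaries.}\label{tab}
\end{table}

\subsection{Our Techniques}
Suppose first that, once the hash functions are fixed, the state of the summary is a function of the set summarized. The state of a random sample $B\subseteq S$ is then unchanged by adding most elements of $S$. We may discard those elements and sample again, as in Clarkson's algorithm~\cite{Clarkson,GW}. For a general summary, however, every merge may change the state, and the state may record multiplicities and the shape of the tree.

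We replace ``does not change the state'' by a statistical notion. Each item $x$ is wrapped in a random tree filled with copies of \emph{background} items. The \emph{visibility} of $x$ is the distance between the laws of the root state with and without $x$. A standard information bound makes the typical visibility a small constant. This is far from enough, because there may be $n$ items and each is copied many times. We need exponentially small visibility from few background samples.

The main observation is that merging is almost linear when visibilities are small. If $x$ has visibility $p$, then about $1/(8p)$ randomly placed copies of its wrapper have roughly $1/(8p)$ times the effect of one copy. So if one more layer of wrapping fails to halve the visibility of one copy, these copies together have a constant effect on the root. An $s$-bit root can respond in this way to only about $s$ independent inputs, and a fresh item is exchangeable with the background. Each layer therefore shrinks the typical visibility by a constant factor, however small it already is.

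The tree must not depend on the shared randomness of the summary, although the visibilities do. We therefore choose the number of copies, and the density of the background, at a random scale.

For Theorem~\ref{thm:main}, the background is sampled from $S$ itself at increasing rates, so it does not change the correct answer. At each rate the sampler lists only the background items that are still visible. For Theorem~\ref{thm:register}, the background consists of sets on which $f$ is small. Their union is still fairly small, so a set on which $f$ is large must often contain a visible item. The minimax theorem turns this into a single group test.

\subsection{Lower Bounds}
Theorem~\ref{thm:register} reduces lower bounds for mergeable summaries to a calculation about one group test. It suffices to find random sets $S_0$ and $S_1$, with $f(S_0)$ small and $f(S_1)$ large, such that no fixed set is much more likely to meet $S_1$ than $S_0$. For Theorem~\ref{thm:sep} the items are the edges of a sparse random graph, $S_0$ is a union of stars, and $S_1$ is a much larger matching. A sliding window algorithm can tell these apart by sampling an edge and watching all later arrivals.

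\subsection{Related Work}
The histogram frameworks of~\cite{DGIM,BO,BGLWZ} were refined by Woodruff and Zhou~\cite{WZ} and by Feng, Swartworth and Woodruff~\cite{FSW}, who obtain nearly tight sliding window bounds for moments and heavy hitters. Our subject is the power of the summaries used inside such frameworks.

Our model is a randomized form of the \textsc{mud} model of Feldman et al.~\cite{FMSSS} and of the mergeable summaries of Agarwal et al.~\cite{ACHPWY}. Feldman et al.\ show that deterministic streaming algorithms for total symmetric functions can be made mergeable. They also show that this fails for promise problems and for problems with several valid answers. Kallaugher and Price~\cite{KP} separate restricted turnstile streams from linear sketches. Theorem~\ref{thm:sep} gives a separation for a total subadditive function that persists under polynomial approximation factors. Its upper bound adapts the matching estimator of Cormode et al.~\cite{CJMM}, as analyzed by McGregor and Vorotnikova~\cite{MV}. Krauthgamer and Reitblat~\cite{KR} previously estimated matching size in bounded-arboricity graphs on sliding windows.

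Summaries whose state is a function of $S$ were studied by Nath et al.~\cite{NGSA}, and for distinct counting by Pettie and Wang~\cite{PW}. The closest earlier result is that of Cohen, Nelson, Sarl\'os, Singhal and Stemmer~\cite{CNSSS}. They prove that for such a summary, a small pool of items determines the state of a random set. We make no assumption on the state, and simulate the summary on every input.

Theorem~\ref{thm:main} is an analogue, without deletions, of the theorem of Li, Nguyen and Woodruff~\cite{LNW} that turnstile algorithms can be made linear. That theorem needs extremely long streams; Jiang, Liu and Yu~\cite{JLY} treat polynomial length. Theorem~\ref{thm:register} is modeled on the theorem of Andoni, Krauthgamer and Razenshteyn~\cite{AKR} for norms, which also loses a factor of $s$. From them we take the plan of combining the triangle inequality, a direct sum argument and duality. Their proof uses differences of vectors, which are unavailable here. Our information bound is the usual superadditivity argument~\cite{BJKS}.

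\section{The Hiding Template Framework}\label{sec:framework}
Throughout, $n$ is sufficiently large, $s\ge1$ is an integer, and logarithms are in base $2$. Let $\Sigma=[n]\cup\{\bot\}$, where the \emph{blank} $\bot$ stands for an empty input. A \emph{merge tree} $T$ is a finite ordered binary tree with leaves labeled from $\Sigma$. Its \emph{size} is its number of leaves, and $\set(T)$ is its set of non-blank labels.

\begin{definition}\label{def:summary}
An $s$-bit \emph{scheme} consists of a set $Q$ of at most $2^s$ states, \emph{leaf laws} $\lambda=(\lambda_x)_{x\in\Sigma}$, each a distribution on $Q$, a randomized \emph{merge rule} $Q\times Q\to Q$, and a randomized output rule on $Q$. On a merge tree, a leaf labeled $x$ draws its state from $\lambda_x$, an internal node merges the states of its children, and the output rule is applied at the root. All these random choices are independent.

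An $s$-bit \emph{mergeable summary} is a distribution over $s$-bit schemes. It has error probability $\eps$ on $T$ if its output is acceptable for $\set(T)$ with probability at least $1-\eps$.
\end{definition}

The choice of scheme represents the shared randomness, which is free. We write $\|\cdot\|$ for the $\ell_1$ norm of a signed measure. This norm is multiplicative under tensor products and does not increase under randomized maps. In particular,
\begin{equation}\label{eq:hybrid}
\text{changing each leaf law by at most $\delta$ changes the root law by at most $m\delta$}
\end{equation}
on a tree of size $m$. For leaf laws $\lambda$, the \emph{visibility} of $x\in[n]$ is $\|\lambda_x-\lambda_\bot\|$, and we put
\[
\vis_\ell(\lambda)=\{x\in[n]:\|\lambda_x-\lambda_\bot\|>2^{-\ell}\}.
\]

\begin{definition}
A \emph{template} $G=(G_x)_{x\in\Sigma}$ is a family of distributions on merge trees of a common size $|G|$. It has \emph{background} $B\subseteq[n]$ if every tree $T$ drawn from $G_\bot$ has $\set(T)\subseteq B$, and every $T$ drawn from $G_x$ with $x\in[n]$ has $x\in\set(T)\subseteq B\cup\{x\}$. To \emph{expand} a tree by $G$ is to replace each leaf, labeled $x$ say, by an independent draw from $G_x$.
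\end{definition}

Fix a merge rule. Let $(G\lambda)_x$ be the law of the root state of a tree drawn from $G_x$, when the leaf laws are $\lambda$. Running the expansion of a tree with leaf laws $\lambda$ gives the same root law as running the original tree with leaf laws $G\lambda$. Let $G'\circ G$ be the template that draws from $G'$ and then expands by $G$. Then $(G'\circ G)\lambda=G'(G\lambda)$, the sizes multiply, and the union of the two backgrounds is a background.

\begin{theorem}\label{thm:hide}
There is an integer constant $C$ with the following property. Let $\gamma\in(0,1)$, and let $\ell$ be an integer with $2^\ell\ge\max\{n,s,1/\gamma\}$. There are $K\le Cs\ell^3/\gamma$ and a randomized rule, both depending only on $n,s,\gamma,\ell$, that turns sets $B_1,\dots,B_K\subseteq[n]$ into a template $G$ with background $\bigcup_jB_j$ and size at most $2^{C\ell^2}$. For every merge rule on at most $2^s$ states and all leaf laws $\lambda$:
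\begin{enumerate}
\item\emph{(Locality.)} If $\lambda_x=\lambda_\bot$ for all $x\notin V$, then for fixed coins of the rule, $G\lambda$ depends on the sets $B_j$ only through the sets $B_j\cap V$.
\item\emph{(Hiding.)} If $B_1,\dots,B_K$ are independent draws from any distribution $\mu$, then with probability at least $1-2^{-\ell}$ over these draws and the coins of the rule,
\[
\Pr_{S\sim\mu}\big[S\cap\vis_\ell(G\lambda)\ne\emptyset\big]\le\gamma .
\]
\end{enumerate}
\end{theorem}

The rule does not depend on the merge rule or the leaf laws. This is what will let us use the correctness of a summary on the trees that it produces.

\subsection{A Single Layer}
Let $M=2^{2\ell}$ and $L=2\ell+7$, and let $k$ be a parameter. Fix a binary tree with leaves indexed by $(j,x,i)\in[k]\times[n]\times[M]$. The leaves with first index $j$ form \emph{block} $j$.

A \emph{pattern} is a pair $(A,\theta)$ with $A\subseteq[n]$ and $\theta\in[0,1]$. To \emph{fill} block $j$ with it, label each leaf $(j,x,i)$ with $x\in A$ by $x$ independently with probability $\theta$, and leave the rest of the block blank. A \emph{random pattern for $B$} is the empty pattern $(\emptyset,0)$ with probability $1/2$. Otherwise, draw $\rho$ and $\theta$ independently and uniformly from $\{2^{-1},\dots,2^{-L}\}$, and put each element of $B$ in $A$ independently with probability $\rho$.

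Given sets $B_1,\dots,B_k$ and an index $j^*\in[k]$, the corresponding \emph{layer} is the following template $G$.
\begin{itemize}
\item In $G_\bot$, each block $j\ne j^*$ is filled with an independent random pattern for $B_j$, and block $j^*$ is blank.
\item In $G_x$, we do the same and then label one leaf $(j^*,x,i)$ by $x$, where $i\in[M]$ is uniform.
\end{itemize}
The sets and the index are part of the template, while the patterns are redrawn in each copy. The set $B_{j^*}$ is not used.

Fix a merge rule and leaf laws $\lambda$, and let $\lambda'=G\lambda$. Put $v_x=\lambda_x-\lambda_\bot$, $p_x=\|v_x\|$ and $p(A)=\sum_{x\in A}p_x$. Define $v'_x$, $p'_x$ and $p'(A)$ from $\lambda'$ in the same way. Let $R_X$ be the root law when block $j^*$ is filled with a given pattern $X$ and the other blocks are random as in $G_\bot$.

\begin{lemma}\label{lem:linear}
We have $p'_x\le p_x$ for all $x$. If $X=(A,\theta)$ and $u=\theta Mp(A)\le1$, then
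\[
\Big\|R_X-\lambda'_\bot-\theta M\sum_{x\in A}v'_x\Big\|\le u^2 .
\]
\end{lemma}
\begin{proof}
Let $\Phi$ map the joint law of the leaf states in block $j^*$ to the root law, averaging over everything else. It is linear and does not increase the norm of signed measures. Let $v_{x,i}$ be the tensor product with $v_x$ at leaf $(j^*,x,i)$ and $\lambda_\bot$ at all other leaves of the block. Then $v'_x=\frac1M\sum_i\Phi(v_{x,i})$, which gives $p'_x\le p_x$.

Under the pattern $X$, the joint law of the block is
\[
\bigotimes_{x\in[n],\,i\in[M]}\big(\lambda_\bot+\theta\,\mathbf{1}[x\in A]\,v_x\big).
\]
Expand the product and apply $\Phi$. The term of degree zero in $\theta$ gives $\lambda'_\bot$, and the terms of degree one give $\theta M\sum_{x\in A}v'_x$. The terms of degree $d$ have total norm at most $u^d/d!$, and $\sum_{d\ge2}u^d/d!\le u^2$.
\end{proof}

We say that the layer \emph{fails} for a set $S$ if $p(S)>2^{-\ell}$ and $p'(S)>\frac34p(S)$. The next lemma shows that a failure costs information at the root.

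\begin{lemma}\label{lem:info}
Suppose the layer fails for $S$. Let $X$ be a random pattern for $S$, and let $Y$ have law $R_X$ given $X$. Then $I(X;Y)\ge 2^{-26}L^{-2}$.
\end{lemma}
\begin{proof}
Let $P=p(S)$ and
\[
Z=\{x\in S:\ p'_x>p_x/2\ \text{ and }\ p_x\ge P/(4n)\}.
\]
Since $p'_x\le p_x$ and $p'(S)>\frac34P$, the items with $p'_x>p_x/2$ contribute more than $P/2$ to $p(S)$. The items with $p_x<P/(4n)$ contribute at most $P/4$. Hence $p(Z)\ge P/4$.

For $x\in Z$, choose powers of two $\rho_x$ and $\theta_x$ with
\[
\frac{p_x}{32P}<\rho_x\le\frac{p_x}{16P},
\qquad
\frac1{16}<\theta_xMp_x\le\frac18 .
\]
Because $n\le2^\ell$ and $2^{-2\ell-2}<p_x\le2$, we have $2^{-\ell-7}<\rho_x\le1/16$ and $2^{-2\ell-5}<\theta_x<1/2$. Both values can therefore occur in a random pattern.

Let $\mathcal{E}_x$ be the event that $X=(A,\theta)$ is drawn with $\rho=\rho_x$ and $\theta=\theta_x$, that $x\in A$, and that $p(A\setminus\{x\})\le p_x/8$. Given the first two conditions, the mean of $p(A\setminus\{x\})$ is at most $\rho_xP\le p_x/16$. By Markov's inequality,
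\[
\Pr[\mathcal{E}_x]\ge\frac{1}{2L^2}\cdot\rho_x\cdot\frac12\ge\frac{p_x}{128L^2P}.
\]
These events are disjoint, since on $\mathcal{E}_x$ the item $x$ is the unique most visible member of $A$. Their union has probability at least $1/(512L^2)$.

On $\mathcal{E}_x$, put $a=\theta_xMp_x\in(1/16,1/8]$. Then $u\le9a/8$, and Lemma~\ref{lem:linear} gives
\[
\|R_X-\lambda'_\bot\|\ge\frac a2-\frac a8-\Big(\frac{9a}8\Big)^2\ge\frac{111}{512}\,a>\frac1{80}.
\]
Let $\bar R=\E R_X$. With probability at least $1/2$ we have $R_X=\lambda'_\bot$, so $\|\lambda'_\bot-\bar R\|^2\le2\,\E\|R_X-\bar R\|^2$. Pinsker's inequality gives $\E\|R_X-\bar R\|^2\le2I(X;Y)$. Therefore
\[
\frac{1}{512\cdot80^2L^2}\le\E\|R_X-\lambda'_\bot\|^2\le6\,\E\|R_X-\bar R\|^2\le12\,I(X;Y),
\]
and $12\cdot512\cdot80^2<2^{26}$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $B_1,\dots,B_k,S$ be independent draws from $\mu$, and let $j^*$ be uniform and independent of them. The layer fails for $S$ with probability at most $2^{26}sL^2/k$.
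\end{lemma}
\begin{proof}
Take any sequence of $k$ sets, fill all $k$ blocks with independent random patterns $X_1,\dots,X_k$ for these sets, and let $Y$ be the root state. By independence,
\[
\sum_jI(X_j;Y)\le I(X_1,\dots,X_k;Y)\le s .
\]
So at most $2^{26}sL^2$ indices have $I(X_j;Y)\ge2^{-26}L^{-2}$. Apply this to the sequence $B_1,\dots,B_k$ with $B_{j^*}$ replaced by $S$. This sequence has law $\mu^k$ for every value of $j^*$, and so is independent of $j^*$. By Lemma~\ref{lem:info}, the layer fails for $S$ only if $j^*$ is one of those indices.
\end{proof}

\subsection{Composing the Layers}
\begin{proof}[Proof of Theorem~\ref{thm:hide}]
Take $k=\lceil2^{31}sL^2/\gamma\rceil$, $J=36\ell$ and $K=kJ=O(s\ell^3/\gamma)$. Build layers $G^{(1)},\dots,G^{(J)}$, each from its own $k$ sets and its own uniform index, and let $G=G^{(J)}\circ\dots\circ G^{(1)}$. The indices are the only coins of the rule. The size of $G$ is $(knM)^J=2^{O(\ell^2)}$.

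For locality, suppose $\lambda_x=\lambda_\bot$ outside $V$. In the first layer, a leaf $(j,x,i)$ with $x\notin V$ has law $\lambda_\bot$ whatever its label. The joint law of the other labels depends on $B_j$ only through $B_j\cap V$. By Lemma~\ref{lem:linear}, the items outside $V$ still have visibility zero after this layer. The claim follows by induction.

For hiding, apply the layers to $\lambda$ one after another. Let $b_i$ be the $\mu$-measure of the sets for which layer $i$ fails. By Lemma~\ref{lem:layer}, the mean of $b_i$ given the earlier layers is at most $\gamma/32$. So $b_i>\gamma/2$ with conditional probability at most $1/16$. The probability that this happens for at least $J/2$ layers is at most $2^J16^{-J/2}\le2^{-\ell}$.

Otherwise, fix $J/2$ layers with $b_i\le\gamma/2$. By Markov's inequality, with probability at least $1-\gamma$ over $S\sim\mu$, fewer than $J/4$ of them fail for $S$. Consider such an $S$. Its total visibility is at most $2n$ initially and never increases. If it exceeded $2^{-\ell}$ at the end, then at least $J/4=9\ell$ layers would each have multiplied it by at most $3/4$. This is impossible, since
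\[
2n\,(3/4)^{9\ell}\le2^{\ell+1}2^{-3\ell}\le2^{-\ell}.
\]
Hence $S\cap\vis_\ell(G\lambda)=\emptyset$.
\end{proof}

\section{Set Problems}\label{sec:set}
We first describe a random merge tree whose set of labels is $S$. We then show that a few listing queries determine the root law of any scheme on this tree.

\subsection{The Sampling Algorithm}
Fix $r$ and an integer $\ell$ with $2^\ell\ge\max\{n,s\}$. Define
\[
\ell_{r-1}=2\ell,\qquad\ell_{i-1}=\ell_i+C\ell_i^2\quad(1\le i<r),\qquad\rho_i=n^{i/r-1}\quad(0\le i<r).
\]
Since $(C+1)\ell_{i-1}\le((C+1)\ell_i)^2$, we have $\ell_0=\ell^{O(2^r)}$.

For $1\le i<r$, stage $i$ uses the rule of Theorem~\ref{thm:hide} with parameters $\gamma=1/2$ and $\ell_i$. This rule takes $K_i\le2Cs\ell_0^3$ sets. Let $H_{i,1},\dots,H_{i,K_i}$ be independent subsets of $[n]$, each containing every item independently with probability $\rho_i$, and let $H_i$ be their union. The \emph{seed} $\omega$ consists of all these sets and the coins of the rules. It is independent of both $S$ and the scheme.

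Given $S$ and $\omega$, let $G^i$ be the template built from the sets $S\cap H_{i,j}$. Let $T_S$ be a tree of fixed shape with $n$ leaves, in which leaf $x$ is labeled $x$ if $x\in S$ and is blank otherwise. Expand $T_S$ by $G^{r-1}$, then by $G^{r-2}$, and so on down to $G^1$. Call the resulting distribution $\mathcal{T}(S,\omega)$. All backgrounds lie in $S$, so every tree drawn from it has set of labels exactly $S$.

Let $m_i$ be the size of the tree after the expansions by $G^{r-1},\dots,G^{i+1}$. Then
\begin{equation}\label{eq:size}
m_i\le2^{\ell}\prod_{j=i+1}^{r-1}2^{C\ell_j^2}=2^{\ell_i-\ell}.
\end{equation}
In particular, the final tree has size at most $2^{\ell_0}$.

\begin{algorithm}[htb]
\caption{Computing the root law of a scheme on $\mathcal{T}(S,\omega)$}\label{alg}
\textbf{Input:} An $s$-bit scheme with leaf laws $\lambda$, a seed $\omega$, and listing queries to $S$.\\
\textbf{Output:} A distribution on states. The algorithm aborts if a query overflows.
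\begin{algorithmic}[1]
\State $\lambda^0\gets\lambda$; $V_0\gets[n]$
\For{$i=1,\dots,r-1$}
\State List $S\cap V_{i-1}\cap H_i$.
\State $\kappa^i\gets G^i\lambda^{i-1}$ \Comment{Determined by the list, by locality.}
\State $V_i\gets\vis_{\ell_i}(\kappa^i)$
\State $\lambda^i_x\gets\kappa^i_x$ for $x\in V_i$; $\lambda^i_x\gets\kappa^i_\bot$ for $x\in\Sigma\setminus V_i$
\EndFor
\State List $S\cap V_{r-1}$.
\State Return the root law of $T_S$ under the leaf laws $\lambda^{r-1}$.
\end{algorithmic}
\end{algorithm}

Each $\lambda^i$ agrees with its blank law outside $V_i$. This justifies the use of locality in Algorithm~\ref{alg}, and shows that the returned law is determined by the last list. In the analysis we regard $\kappa^i$, $V_i$ and $\lambda^i$ as defined by the recursion whether or not a query overflows.

\begin{lemma}\label{lem:accurate}
If Algorithm~\ref{alg} does not abort, its output is within $r2^{-\ell}$ in norm of the root law of the scheme on a tree drawn from $\mathcal{T}(S,\omega)$.
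\end{lemma}
\begin{proof}
Let $F_i$ be the root law when $T_S$ is expanded by $G^{r-1},\dots,G^{i+1}$ and run with leaf laws $\lambda^i$. Then $F_0$ is the true law and $F_{r-1}$ is the output. Running the random tree that defines $F_i$ with leaf laws $\kappa^i=G^i\lambda^{i-1}$ gives $F_{i-1}$. Since $\|\kappa^i_x-\lambda^i_x\|\le2^{-\ell_i}$ for all $x$, \eqref{eq:hybrid} and \eqref{eq:size} give
\[
\|F_{i-1}-F_i\|\le m_i2^{-\ell_i}\le2^{-\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:width}
With width $q=\lceil12Cs\ell_0^3n^{1/r}\rceil$, for every scheme and every $S$, Algorithm~\ref{alg} aborts with probability at most $2r2^{-\ell}$ over $\omega$.
\end{lemma}
\begin{proof}
Condition on the stages before $i$, which fixes $\lambda^{i-1}$ and $V_{i-1}$. The sets $S\cap H_{i,j}$ are independent samples of $S$ at rate $\rho_i$. By the hiding property, except with probability $2^{-\ell}$, a fresh sample avoids $V_i$ with probability at least $1/2$. This means $(1-\rho_i)^{|S\cap V_i|}\ge1/2$, and hence
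\begin{equation}\label{eq:shrink}
|S\cap V_i|\le1/\rho_i .
\end{equation}
For $i=0$, \eqref{eq:shrink} is trivial.

If \eqref{eq:shrink} holds for $i-1$, then $|S\cap V_{i-1}\cap H_i|$ is a sum of independent indicators with mean at most $K_i\rho_i/\rho_{i-1}=K_in^{1/r}\le q/6$. By the Chernoff bound, it exceeds $q$ with probability at most $2^{-q}\le2^{-\ell}$. If \eqref{eq:shrink} holds for $r-1$, then the last list has at most $n^{1/r}$ items. A union bound over the stages finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $s\le n$, since otherwise one query lists $S$. Take $\ell=\lceil3\log n\rceil+2$ and $\Lambda=13C\ell_0^3$. The sampler draws a scheme and an independent seed, runs Algorithm~\ref{alg}, draws a state from the returned law, and applies the output rule.

A tree drawn from $\mathcal{T}(S,\omega)$ is independent of the scheme, has size at most $2^\Lambda$, and has set of labels $S$. So the summary errs on it with probability at most $\eps$. By Lemmas~\ref{lem:accurate} and~\ref{lem:width}, the sampler aborts or errs with probability at most $\eps+3r2^{-\ell}\le\eps+1/n$.
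\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turnstile}]
We first reduce the randomness, following Newman~\cite{Newman}. There are $2^n$ sets $S$. By Hoeffding's inequality and a union bound, there is a list of $O(n^3)$ settings of the sampler's coins such that, for every $S$, at most an $\eps+2/n$ fraction of them abort or err. The algorithm stores a random index into this list.

Let $z$ be the streamed vector. In each pass, to answer the query $W$, maintain the $2q$ sums $\sum_{x\in W}z_xx^j$ for $0\le j<2q$. These are taken modulo a prime of size $\poly(n)$ that exceeds $n$ and twice the bound on the entries. Any $2q$ columns of this Vandermonde system are independent. So the sums determine $S\cap W$ whenever it has at most $q$ elements, and overflows have already been counted as errors. The sums and the earlier answers take $O(rq\log n)$ bits.
\end{proof}

\subsection{Extension to Several Rounds of Merging}
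Once its shared randomness is fixed, an aggregation protocol specifies a scheme $\mathcal{A}_\sigma$ on $Q=\{0,1\}^s$ for each sequence $\sigma$ of fewer than $t$ states. Each round runs $\mathcal{A}_\sigma$ with fresh coins, where $\sigma$ lists the root states so far. The answer is computed from the \emph{transcript} of $t$ root states.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Use the construction above for $ts$-bit schemes, with $\ell=ts+\lceil3\log n\rceil+2$. Fix $S$, the shared randomness and $\omega$. Run all rounds on one tree drawn from $\mathcal{T}(S,\omega)$, and let $P(\sigma)$ be the probability that the transcript begins with $\sigma$.

For $\sigma$ of length less than $t$, let $\mathcal{B}_\sigma$ be the scheme that runs $\mathcal{A}_{\sigma'}$ for every prefix $\sigma'$ of $\sigma$, including the empty prefix and $\sigma$ itself. It runs them side by side with independent coins, and uses at most $ts$ bits. On every tree, its root state equals $(\sigma,y)$ with exactly the probability that the transcript begins with $(\sigma,y)$.

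Algorithm~\ref{alg}, applied to $\mathcal{B}_\sigma$, therefore gives nonnegative numbers $\tilde P_\sigma(y)$ with
\[
\sum_{y\in Q}|\tilde P_\sigma(y)-P(\sigma,y)|\le\beta:=r2^{-\ell}.
\]
There are at most $2^{ts}$ sequences $\sigma$. So with probability at least $1-2^{ts+1}\beta$ over $\omega$, none of these runs aborts.

The sampler builds a transcript one state at a time, using the same $\omega$ throughout. Given $\sigma$, it computes $\tilde P_\sigma$ with $r$ queries and draws $y$ proportionally to it, or arbitrarily if $\tilde P_\sigma=0$. When $P(\sigma)>0$, this law is within $2\beta/P(\sigma)$ of the true conditional law. Weighting by $P(\sigma)$ and summing over $\sigma$, the two transcript laws are within $2^{ts+1}\beta$. The added error is at most $2^{ts+2}\beta\le1/n$, and the width is $n^{1/r}(ts\log n)^{O(2^r)}$.

If $ts=n^{o(1)}$, let $r$ grow slowly enough that the width is $n^{o(1)}$. Binary search answers a listing query of width $q$ with $O(q\log n)$ group tests. Conversely, a group test is one round of aggregation with a one-bit state.
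\end{proof}

\section{Subadditive Functions}\label{sec:sub}
Let $f$ and its summary be as in Theorem~\ref{thm:register}. Rounding $f(\{x\})$ down to a power of two gives a $2n$-register, so we may assume $s\le n$. Choose an integer $h=O(\log n)$ with $f\le2^h$, and set
\[
\gamma=\frac1{440(h+1)},\qquad\ell=\lceil\log(8n/\gamma)\rceil .
\]
Let $K=O(s\log^4n)$ be given by Theorem~\ref{thm:hide}. We first handle one threshold.

\begin{lemma}\label{lem:test}
For every $\tau\ge1$ there is a random set $V\subseteq[n]$ such that
\[
\Pr[S\cap V\ne\emptyset]\le2\gamma\ \text{ if }f(S)\le\tau,
\qquad
\Pr[S\cap V\ne\emptyset]\ge\tfrac14\ \text{ if }f(S)>DK\tau .
\]
\end{lemma}
\begin{proof}
Call the two kinds of sets \emph{small} and \emph{large}. Fix a distribution $\mu$ on small sets. Build $G$ from $K$ draws from $\mu$, independently draw a scheme with leaf laws $\lambda$, and let $V=\vis_\ell(G\lambda)$. By the hiding property, a fresh draw from $\mu$ meets $V$ with probability at most $\gamma+2^{-\ell}\le2\gamma$.

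Now let $S$ be any large set. Expand the trees $T_S$ and $T_\emptyset$ of Section~\ref{sec:set} by $G$. The expanded trees have size $2^{O(\log^2n)}$ and are independent of the scheme. The labels of the first include $S$, so its value exceeds $DK\tau$. The labels of the second lie in a union of $K$ small sets, so its value is at most $K\tau$. The output therefore exceeds $DK\tau$ with probability at least $2/3$ on the first tree and at most $1/3$ on the second.

For any scheme and template with $S\cap V=\emptyset$, the two root laws are within $n2^{-\ell}\le1/8$ in norm, by \eqref{eq:hybrid}. The probability of any output event then differs by at most $1/16$. Hence
\[
\Pr[S\cap V\ne\emptyset]\ge\frac13-\frac1{16}>\frac14 .
\]

Let $\mathcal{V}$ be the polytope of distributions on subsets of $[n]$ that meet every large set with probability at least $1/4$. We have shown that for every $\mu$, some member of $\mathcal{V}$ meets a draw from $\mu$ with probability at most $2\gamma$. This probability is bilinear in the two distributions. By the minimax theorem, one member of $\mathcal{V}$ works for all $\mu$, and so for every small set.
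\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:register}]
For $0\le i\le h$, let $U_i$ be the union of $11$ independent sets from Lemma~\ref{lem:test} with $\tau=2^i$. Let $w_x$ be the largest $2^i$ with $x\in U_i$, or $1$ if there is none. Fix a nonempty $S$.

With probability at least $1-22\gamma(h+1)=19/20$, the set $S$ avoids every $U_i$ with $2^i\ge f(S)$. In that case $\max_{x\in S}w_x\le f(S)$.

If $f(S)\le DK$, then $\max_{x\in S}w_x\ge1\ge f(S)/(DK)$. Otherwise, take the largest $i$ with $DK2^i<f(S)$. Then $S$ meets $U_i$ with probability at least $1-(3/4)^{11}>19/20$, and in that case $\max_{x\in S}w_x\ge2^i\ge f(S)/(2DK)$. So $w$ is a $2DK$-register.
\end{proof}

\begin{corollary}\label{cor:window}
Under the hypothesis of Theorem~\ref{thm:register}, $f$ has an $O(Ds\log^4n)$-approximation in $O(\log^2n)$ bits on sliding windows of length $\poly(n)$. The same holds in one pass over a turnstile stream with polynomially bounded entries. Each answer is correct with probability at least $2/3$.
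\end{corollary}
\begin{proof}
As in Corollary~\ref{cor:turnstile}, we may draw $w$ from a fixed list of $\poly(n)$ vectors. On a window, store for each of the $h+1$ weights the age of the latest unexpired item of that weight. On a turnstile stream with vector $z$, store for each weight the sum $\sum_xz_x\xi^x$ over the items of that weight, where $\xi$ is uniform in a sufficiently large prime field of size $\poly(n)$. With probability $1-o(1)$, these sums reveal which weights occur in the support. In both cases, output $\alpha$ times the largest weight present, or $0$ if there is none.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
\subsection{Samplers and Registers}
We first show that the exponent $1/r$ in Theorem~\ref{thm:main} is optimal. The largest element of $S$ has a deterministic mergeable summary of $O(\log n)$ bits.

\begin{lemma}
An $r$-round distinct sampler that finds $\max S$ with probability at least $2/3$ has width $q\ge(2n/3)^{1/r}-2$.
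\end{lemma}
\begin{proof}
Let $S=\{1,\dots,y\}$ for a uniform $y\in[n]$, and fix coins on which the sampler is correct for at least $2n/3$ values of $y$. On these inputs, a query $W$ has at most $q+2$ possible answers: an initial segment of $W$ of size at most $q$, or an overflow. So $(q+2)^r\ge2n/3$.
\end{proof}

For registers we use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $S_0,S_1$ be random sets such that $f(S_0)\le\tau_0$ always and $f(S_1)\ge\tau_1$ with probability at least $1/2$, where $\tau_0,\tau_1>0$. Suppose that every $V\subseteq[n]$ satisfies
\[
\Pr[S_1\cap V\ne\emptyset]\le2\Pr[S_0\cap V\ne\emptyset].
\]
Then every $\alpha$-register for $f$ has $\alpha\ge\tau_1/\tau_0$.
\end{lemma}
\begin{proof}
Otherwise, the random set $V=\{x:w_x>\tau_0\}$ meets $S_0$ with probability at most $1/10$ and meets $S_1$ with probability at least $9/20$. This contradicts the hypothesis, averaged over $V$.
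\end{proof}

As an example, let the universe be a $k\times k$ grid. Let $S_0$ contain one independent uniform item from each row, and let $S_1$ be a uniformly random row. A set $V$ meets $S_1$ with probability at most $\min\{1,|V|/k\}$. It meets $S_0$ with probability at least $1-\exp(-|V|/k)\ge\frac12\min\{1,|V|/k\}$. So the hypothesis on $V$ holds.

If $f(S)$ is the largest number of items of $S$ in a row, we get $\alpha\ge k$. One distinct elements sketch per row gives a mergeable $O(1)$-approximation with $k\polylog k$ bits. Hence the linear dependence on $s$ in Theorem~\ref{thm:register} is necessary, up to logarithmic factors.

If instead $f(S)$ is the $\ell_2$ norm of the row counts, we get $\alpha\ge\sqrt k$, and so $Ds=\Omega(\sqrt k/\log^4k)$. Thus the $\ell_2$ norm, which is the threshold used for $\ell_2$-heavy hitters, has no small mergeable summary once repeated reports of an event must be counted only once.

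\subsection{Separation from Sliding Windows}
\begin{lemma}\label{lem:host}
For every large integer $\Delta$ there is a graph $\Gamma$ with $\Delta^7$ vertices, maximum degree at most $2\Delta$, and at least $\Delta^8/4$ edges, in which every set $X$ of at most $\Delta^5$ vertices spans at most $3|X|$ edges.
\end{lemma}
\begin{proof}
Include each edge independently with probability $\Delta^{-6}$. The degree and edge bounds hold with probability $1-o(1)$ by Chernoff bounds. For $1\le a\le\Delta^5$, the probability that some $a$ vertices span at least $3a$ edges is at most
\[
\Big(\frac{e\Delta^7}{a}\Big)^{a}\Big(\frac{ea}{6\Delta^6}\Big)^{3a}
=\Big(\frac{e^4a^2}{216\,\Delta^{11}}\Big)^{a}\le\Delta^{-a}.
\]
These bounds sum to $o(1)$.
\end{proof}

Let the universe be the edge set of $\Gamma$, so that $\Delta^8/4\le n\le\Delta^8$. Let $\nu(S)$ be the size of a maximum matching in $S$, and put
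\[
f(S)=\min\{\nu(S),\Delta^3\}.
\]
This function satisfies the conditions of Problem~\ref{prob:sub}.

\begin{lemma}\label{lem:seplb}
Every $\alpha$-register for $f$ has $\alpha=\Omega(\Delta)$.
\end{lemma}
\begin{proof}
Let $S_0$ consist of all edges at $\Delta^2$ independent uniform vertices, so $f(S_0)\le\Delta^2$. Let $S_1$ consist of $\tau_1=\lfloor\Delta^3/12\rfloor$ independent uniform edges. Two of these share a vertex with probability at most $4\Delta/n\le16\Delta^{-7}$. Hence $f(S_1)=\tau_1$ with probability $1-o(1)$.

Fix an edge set $V$, let $X$ be its set of endpoints, and put $y=|X|/\Delta^5$. Then $V$ meets $S_0$ with probability at least $1-\exp(-y)\ge\frac12\min\{1,y\}$. If $y\le1$, then $|V|\le3|X|$, so $V$ meets $S_1$ with probability at most $3|X|\tau_1/n\le y$. In all cases it meets $S_1$ with probability at most $\min\{1,y\}$. Lemma~\ref{lem:criterion} now gives $\alpha\ge\tau_1/\Delta^2$.
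\end{proof}

We turn to the algorithm. Call an arrival of an edge \emph{alive} as long as that edge has not arrived again, and at most three other distinct edges have since arrived at each of its endpoints. Fix a window with edge set $S$. For a time $t$ in the window, let $g_t$ be the number of arrivals from the window that are alive at time $t$. Let $g$ be the final value of $g_t$. The following counting argument is that of~\cite{MV}, applied to last arrivals.

\begin{lemma}\label{lem:alive}
We have $g_t\le7\nu(S)$ for all $t$. If $|S|\le8\Delta^4$, then $g\ge\nu(S)$.
\end{lemma}
\begin{proof}
The alive arrivals are distinct edges, with at most four at any vertex. A greedy matching contains at least a seventh of them.

Order the edges of $S$ by their last arrivals. At the end of the window, an edge has an alive arrival exactly when it is among the last four at each endpoint. Let $X$ be the set of vertices of degree at least four in $S$. Since $|X|\le16\Delta^4\le\Delta^5$, it spans at most $3|X|$ edges.

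There are $4|X|$ pairs consisting of a vertex of $X$ and one of its last four edges. An edge with exactly one endpoint in $X$ lies in such a pair only if it is alive. An edge inside $X$ lies in two such pairs only if it is alive. So at least $4|X|-3|X|=|X|$ alive edges meet $X$. All edges of $S$ that avoid $X$ are alive, and a matching has at most $|X|$ edges that meet $X$. Hence $g\ge\nu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The lower bound follows from Lemma~\ref{lem:seplb} and Theorem~\ref{thm:register}.

Let $N\le\poly(n)$ be the window length. By~\cite[Theorem~1]{BGLWZ}, $O(\log^2n)$ bits suffice to compute a number in $[|S|,2|S|]$ with probability $9/10$. If this number exceeds $8\Delta^4$, then $\nu(S)\ge|S|/(4\Delta)\ge\Delta^3$, and we output $\Delta^3$. Otherwise $|S|\le8\Delta^4$, and we estimate $g$ with the following structure, which runs in parallel.

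For $0\le j\le\lceil\log N\rceil$, level $j$ marks each arrival independently with probability $2^{-j}$. It stores each marked arrival while it is alive, together with its age and the at most six later edges at its endpoints. Expired arrivals are removed. Whenever the level holds more than $b=C_1\log n$ alive arrivals, for a large constant $C_1$, it discards the oldest. It also keeps the age of the youngest arrival it has discarded, capped at $N$. Call the level \emph{intact} if it has discarded no arrival from the current window. The estimate is $2^j$ times the number of arrivals stored at the least intact level $j$. The total space is $O(\log^3n)$ bits.

Let $z_{j,t}$ be the number of arrivals counted by $g_t$ that are marked at level $j$. By Chernoff and union bounds, with probability at least $9/10$,
\begin{equation}\label{eq:conc}
|z_{j,t}-2^{-j}g_t|\le\tfrac12\,2^{-j}g_t+b/100
\end{equation}
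for all $j$ and all $t$ in the window. If level $j$ is not intact, then $z_{j,t}>b$ for some $t$. By \eqref{eq:conc}, the top level is therefore intact.

Let $j$ be the least intact level. If $j=0$, the estimate equals $g$. Otherwise level $j-1$ is not intact. Since $g_t\le7g$ by Lemma~\ref{lem:alive}, \eqref{eq:conc} gives $0.99b\le21\cdot2^{-j}g$, and so $b/100\le2^{-j}g/4$. Applying \eqref{eq:conc} once more, the estimate lies in $[g/4,7g/4]$. Four times the estimate, capped at $\Delta^3$, is then a $49$-approximation to $f(S)$. The algorithm succeeds with probability at least $4/5$.
\end{proof}

\end{document}
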